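\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\ai}{{\rm Ai}}
\newcommand{\aip}{{\rm Ai}\,'}

\begin{document}
\noindent
{\bf An elementary derivation of the bulk and soft edge density expansions for
Gaussian and Laguerre ensembles with orthogonal and symplectic symmetry}

\vspace{5mm}
{\small
\begin{quote}
Forrester, Frankel and Garoni gave the leading corrections to the eigenvalue density
of the Gaussian and Laguerre ensembles with orthogonal and symplectic symmetry, in the
bulk and at the soft edge. We derive all eight of their expansions from the
differential equation of a single Hermite or Laguerre function. The bulk needs two
integration by parts identities, and the edge needs the maximum principle. No use is
made of the asymptotics of the unitary ensembles, of stationary phase, or of hard edge
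asymptotics. The argument holds for both parities of the matrix size, sharpens the
remainders in the Laguerre bulk, and corrects a coefficient in each of three of the
original formulas.
\end{quote}
}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
When the eigenvalues of a large $N\times N$ Gaussian or Laguerre random matrix are
scaled to fill $(-1,1)$ or $(0,1)$, their density approaches the Wigner or the
Mar\v{c}enko--Pastur law,
\begin{equation}
\rho_{\rm W}(X)=\frac2\pi\sqrt{1-X^2},\qquad
\rho_{\rm MP}(X)=\frac2\pi\sqrt{\frac1X-1}.
\end{equation}
These limits are common to the three symmetry classes, but the corrections to them are
not. In the bulk the leading correction is smooth and of order $N^{-1}$ for orthogonal
symmetry, and oscillatory and of order $N^{-1/2}$ for symplectic symmetry. At the soft
edge $X=1$ there is a different limit, built from the Airy function \cite{FNH99}, with
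a correction of order $N^{-1/3}$.

The Gaussian bulk corrections were found by Kalisch and Braak \cite{KB02} using
supersymmetry. Forrester, Frankel and Garoni \cite[Propositions 5--11]{FFG06} treated
all four ensembles (GOE, GSE, LOE, LSE) in both regimes, and these eight expansions make
up the theorem to be proved here. Their derivation goes case by case. It starts from
the expansions of the unitary densities, obtained by steepest descent in \cite{GFF05},
estimates oscillatory integrals of Hermite and Laguerre functions, and cancels terms by
trigonometric identities. In the Laguerre bulk it also joins a Bessel approximation at
the hard edge to the oscillatory one, a step which is argued heuristically.

Desrosiers and Forrester \cite{DF06} obtained the oscillatory bulk terms for even Dyson
index from multidimensional saddle point integrals. At the soft edge the closest work is
that of Bornemann \cite{Bo25}, who treats the ensembles in a common notation and proves
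expansions to higher order than is attempted here. He uses expansions of the unitary
kernel, together with uniform expansions of the Hermite and Laguerre functions having
exponentially weighted remainders. Forrester, Rahman and Shen \cite{FRS26} study the
edge corrections through fifth order differential equations for the density.

Our approach is to write the density in terms of one function $f$, which solves a
second order equation with turning points at $\pm1$. In the bulk we integrate an exact
derivative from each end of the spectrum up to the point of interest, each time with a
multiplier that is regular at the turning point being crossed. The two unknown
integrals then add up to a known one. This is done once for a quadratic and once for a
linear expression in $f$, and it gives the density without any approximation to $f$
being needed. At the edge we compare $f$ with the Airy function.

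Apart from the standard identities for the classical polynomials, two results are
quoted, both also being starting points of \cite{FFG06}. They are the exact finite $N$
formula for the density and the classical Plancherel--Rotach formulas. The latter serve
only to write the symplectic oscillation as a sine, and to identify $f$ on bounded
intervals at the edge.

These results are stated in Section 2, where the density is also expressed through $f$.
The bulk expansions are proved in Section 3 (Proposition \ref{pB}) and the edge
expansions in Section 4 (Proposition \ref{pE}). Section 5 compares the outcome with
\cite{FFG06}, three of whose formulas do not hold as printed.

\section{The Gaussian and Laguerre ensembles -- general formulas}
\subsection{Definitions and known results}
Let ${\rm OE}_N(g)$ and ${\rm SE}_N(g)$ denote the eigenvalue p.d.f.s proportional to
$\prod_l g(x_l)\prod_{j<k}|x_k-x_j|^\beta$ with $\beta=1$ and $\beta=4$. We write
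$\rho(x;\cdot)$ for the density, of total mass $N$. The two symmetry classes are handled
together by setting
\begin{equation}
\begin{array}{llll}
R(x)=\rho(x;{\rm OE}_N(g_1)), & n=N-1, & \nu=1 & \mbox{(orthogonal)},\\[1mm]
R(x)=2\rho(x;{\rm SE}_N(g_4)), & n=2N, & \nu=0 & \mbox{(symplectic)}.
\end{array}
\end{equation}
The weights, and the other quantities that distinguish the two families, are as follows.
As in \cite{FFG06}, the parameter $\alpha>-1$ is fixed.
$$
\begin{array}{c|c|c}
 & \mbox{Gaussian } (x\in\mathbb R) & \mbox{Laguerre } (x>0)\\ \hline
g_1,\ g_4 & e^{-x^2/2},\ e^{-x^2} & x^{(\alpha-1)/2}e^{-x/2},\ x^{\alpha+1}e^{-x}\\[1mm]
\phi_j(x) & (\sqrt\pi\,2^jj!)^{-1/2}e^{-x^2/2}H_j(x) &
(-1)^j\big(j!/\Gamma(j+\alpha+1)\big)^{1/2}x^{\alpha/2}e^{-x/2}L_j^\alpha(x)\\[1mm]
\sigma(x) & 1 & 2x\\
a_j^2 & j/2 & j(j+\alpha)\\
m & 0 & 2n+\alpha+1\\
r^2 & 2n+1 & m^2+1-\alpha^2
\end{array}
$$
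The $\phi_j$ are orthonormal. Put $\psi_j=\sigma^{-1/2}\phi_j$ and $I_j=\int\psi_j\,dx$,
where an integral without terminals runs over the whole support. For every $n\ge0$, the
three term recurrence, differentiation formula, differential equation and
Christoffel--Darboux formula \cite[Ch.~V]{Sz75} take the form
\begin{gather}
(x-m)\psi_n=a_n\psi_{n-1}+a_{n+1}\psi_{n+1},\qquad
(\sigma\psi_n)'=a_n\psi_{n-1}-a_{n+1}\psi_{n+1},\label{rec}\\
\sigma\,(\sigma\psi_n)''+\big(r^2-(x-m)^2\big)\psi_n=0,\label{ode0}\\
K_n:=\sum_{j=0}^{n-1}\phi_j^2=a_n\sigma\,(\psi_n'\psi_{n-1}-\psi_n\psi_{n-1}').\label{CD}
\end{gather}

The first quoted result is the exact formula
\begin{equation}\label{exact}
R(x)=K_n(x)+\psi_n(x)\Big(c-a_n\int_x^\infty\psi_{n-1}(t)\,dt\Big),\qquad
c=\begin{cases}\frac12a_nI_{n-1},&\nu=1,\ n\mbox{ odd},\\
1/I_n,&\nu=1,\ n\mbox{ even},\\ 0,&\nu=0.\end{cases}
\end{equation}
It goes back to Adler, Forrester, Nagao and van Moerbeke \cite{AFNV00}. A derivation for
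both parities is in \cite[\S\S1.1 and 3]{Bo25}. There the formula is written with
$K_{n+1}$ and $a_{n+1}\psi_{n+1}$ in place of $K_n$ and $a_n\psi_{n-1}$, which is
equivalent by the second relation in (\ref{rec}).

The second consists of the Plancherel--Rotach formulas
\cite[Theorems 8.22.8 and 8.22.9]{Sz75}, which we state for the normalized functions.
In the bulk
\begin{equation}\label{PRb}
\phi_n(x)=\frac{b}{\sqrt{\pi\sin\theta}}
\Big(\sin\big(\mu(\sin2\theta-2\theta)+\tfrac{3\pi}4\big)+O(n^{-1})\Big),
\end{equation}
where
$$
\begin{array}{llll}
\mu=(2n+1)/4, & x=2\sqrt\mu\cos\theta, & b=(2/n)^{1/4} & \mbox{(Gaussian)},\\[1mm]
\mu=(2n+\alpha+1)/2, & x=4\mu\cos^2\theta, & b=(nx)^{-1/4} & \mbox{(Laguerre)},
\end{array}
$$
uniformly for $\theta$ in compact subsets of $(0,\pi)$ and $(0,\pi/2)$ respectively.
At the edge, uniformly for bounded $s$,
\begin{equation}\label{PRe}
\begin{array}{rcll}
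\phi_n\big(\sqrt{2n+1}+2^{-1/2}n^{-1/6}s\big)&=&
2^{1/4}n^{-1/12}\big(\ai(s)+O(n^{-2/3})\big)&\mbox{(Gaussian)},\\[1mm]
\phi_n\big(4n+2\alpha+2+2(2n)^{1/3}s\big)&=&
(2n)^{-1/3}\big(\ai(s)+O(n^{-2/3})\big)&\mbox{(Laguerre)}.
\end{array}
\end{equation}

\subsection{The density in terms of one function}
Take $n$ large and move the turning points of (\ref{ode0}) to $\pm1$ by setting
$$
x=m+ry,\qquad q(y)=1-y^2,\qquad \tau(y)=\frac{\sigma(x)}{r^2},\qquad
w(y)=r^{3/2}\psi_n(x),\qquad f=\tau w.
$$
The support becomes $(y_0,\infty)$, with $y_0=-\infty$ in the Gaussian case and
$y_0=-m/r=-1+O(n^{-2})$ in the Laguerre case. Equation (\ref{ode0}) and the
normalization of $\phi_n$ now read
\begin{equation}\label{ode}
\tau^2f''+qf=0,\qquad \int\frac{f^2}{\tau}\,dy=1.
\end{equation}
The function $\tau$ is positive on the support and has degree at most one, with
\begin{equation}\label{tau}
\tau'=O(n^{-1}),\qquad \tau=O\big(n^{-1}(1+|y|)\big),\qquad
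\tau\asymp n^{-1}\mbox{ on compact subsets of }(-1,\infty).
\end{equation}

\begin{prop}\label{p1}
Let $E=f'^2-ff''-(\tau'/\tau)ff'$. We have
\begin{equation}\label{master}
2rR(x)=E(y)+w(y)\Big(\omega-\int_y^\infty tw(t)\,dt\Big),
\end{equation}
where the constant $\omega$ equals $\nu+O(n^{-2})$. Furthermore
\begin{equation}\label{total}
\int(1+t)\,w(t)\,dt=2+O(n^{-2}),
\end{equation}
and $f$, $\tau f'$, $\tau E$ all tend to zero at both ends of the support.
\end{prop}

\noindent
Proof. \quad Write $\chi=\sigma\psi_n$. Adding the relations (\ref{rec}) gives
$2a_n\psi_{n-1}=\chi'+(x-m)\psi_n$. With this, (\ref{CD}) and (\ref{exact}) become
$$
2K_n+\phi_n^2=\chi'^2-\chi\chi''-\frac{\sigma'}{\sigma}\chi\chi',\qquad
2R=2K_n+\phi_n^2+\psi_n\Big(2c-\int_x^\infty(t-m)\psi_n(t)\,dt\Big).
$$
As $f=r^{-1/2}\chi$, these say that $E=r(2K_n+\phi_n^2)$ and that (\ref{master}) holds
with $\omega=2cr^{-1/2}$. The functions $f$, $\tau f'$, $\tau E$ decay exponentially at
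infinity. At the Laguerre endpoint $x=0$ the first two are $O(x^{(\alpha+1)/2})$ and the
third is $O(x^{\alpha+1})$.

For the constants we evaluate $I_j$ by recurrence, as in \cite{Bo25}. Let
$G(z)=\Gamma(\frac{z+1}2)/\Gamma(\frac z2+1)$, and put $\Lambda_j=2G(j)$ in the Gaussian
case and $\Lambda_j=G(j)G(j+\alpha)$ in the Laguerre case. From $G(z)G(z-1)=2/z$ we have
$a_j^2\Lambda_j\Lambda_{j-1}=4$. Integrating the second relation in (\ref{rec}) gives
$I_1=0$ and $a_{j+1}I_{j+1}=a_jI_{j-1}$. Also $I_0=\sqrt{\Lambda_0}$, by a Gaussian
integral, or by Euler's integral and the duplication formula. Hence $I_j=0$ for $j$ odd
and $I_j=\sqrt{\Lambda_j}$ for $j$ even. With $\lambda=\sqrt{r\Lambda_n}$ it follows that
$$
\Big(\int w\,dt,\ \int tw\,dt\Big)=\big(r^{1/2}I_n,\ 2r^{-1/2}a_nI_{n-1}\big)=
\begin{cases}(\lambda,\,0),&n\mbox{ even},\\ (0,\,4/\lambda),&n\mbox{ odd},\end{cases}
$$
and that $\omega=2\nu/\lambda$ in every case. Stirling's formula gives
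$G(z)=2(2z+1)^{-1/2}(1+O(z^{-2}))$, and in the Laguerre case
$(2n+1)(2n+2\alpha+1)=r^2-1$. So $\lambda=2+O(n^{-2})$ for both families.
\hfill$\square$

\section{Asymptotic expansions in the bulk}
\subsection{Integrating from the two ends}
In this subsection $y$ lies in a fixed compact subset of $(-1,1)$, and all estimates are
uniform there. We treat the two terms of (\ref{master}) in turn.

The quadratic form in the first proof is the classical one behind adiabatic invariants
(see e.g.~\cite{Lw67}). Pairing a differential equation with a solution of a first order
equation that is regular at the turning points is familiar from work on the smoothed
GUE density \cite{GT05,HT12}. Here each multiplier is regular at one turning point
only, and it is this that leads to pointwise information.

\begin{lemma}\label{l1}
We have $f=O(n^{-1/2})$, $w=O(n^{1/2})$ and
\begin{equation}\label{A}
E-\frac yq\,ff'=\frac{2\sqrt q}{\pi\tau}+O(n^{-1}).
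\end{equation}
\end{lemma}

\noindent
Proof. \quad For smooth $H$, and $f''=-Vf$, differentiation shows that
$$
\Big(H(f'^2+Vf^2)-H'ff'+\tfrac12H''f^2\Big)'=\big(2VH'+V'H+\tfrac12H'''\big)f^2.
$$
With $V=q/\tau^2$ and $H=\tau h$ this becomes
\begin{equation}\label{B}
B[h]'=\Big(2qh'+q'h+\tfrac12\tau(\tau h)'''\Big)\frac{f^2}\tau,\qquad
B[h]:=h\tau E-h'\tau ff'+\tfrac12(\tau h)''f^2.
\end{equation}
We choose
$$
h(t)=\int_0^\infty\frac{du}{t+\cosh u}\qquad(t>-1),
$$
which equals ${\rm Arccos}\,t/\sqrt{1-t^2}$ for $|t|<1$. Thus $2qh'+q'h=-2$ for $|t|<1$,
and by analyticity for all $t>-1$. The integral shows that $h$ is decreasing and that
$|h^{(j)}(t)|\le j!\,(1+t)^{-j}h(t)$. By (\ref{tau}), therefore,
$\tau(\tau h)'''=\tau^2h'''+3\tau\tau'h''=O(n^{-2})$ uniformly on $[y,\infty)$.
The reflected function $\check h(t)=h(-t)$ obeys the same bound on $(y_0,y]$, and has
$2q\check h'+q'\check h=2$.

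Integrate (\ref{B}) over these two intervals. The terms at $y_0$ and $\infty$ vanish by
Proposition \ref{p1}, and $f^2/\tau$ is a probability density, so
$$
B[h](y)=2\int_y^\infty\frac{f^2}\tau\,dt+O(n^{-2}),\qquad
B[\check h](y)=2\int_{y_0}^y\frac{f^2}\tau\,dt+O(n^{-2}).
$$
Since $h+\check h=\pi q^{-1/2}$, the sum of these equations is
$\pi B[q^{-1/2}]=2+O(n^{-2})$. Multiplying by $\sqrt q/(\pi\tau)$ we obtain
$$
E-\frac yq\,ff'+O(f^2)=\frac{2\sqrt q}{\pi\tau}+O(n^{-1}).
$$
The left side is $f'^2+qf^2/\tau^2+O(|ff'|+f^2)$. For large $n$ this is at least
$qf^2/(2\tau^2)$, while the right side is $O(n)$. Hence $f^2=O(n^{-1})$, and the
assertions follow.
\hfill$\square$

\begin{lemma}\label{l2}
We have
\begin{equation}\label{C}
\int_y^\infty tw(t)\,dt=1+\frac yq\,\tau f'+O(n^{-3/2}).
\end{equation}
\end{lemma}

\noindent
Proof. \quad For smooth $k$, (\ref{ode}) gives
$$
\big(k\tau f'-(\tau k)'f\big)'=-qkw-(\tau k)''f.
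$$
Integrate this over $[y,\infty)$ with $k=1/(1+t)$, and over $(y_0,y]$ with $k=1/(1-t)$.
On either interval $(\tau k)''=O(n^{-1}(1+|t|)^{-2})$. By the Cauchy--Schwarz inequality
and (\ref{ode}), the last term thus contributes at most
$$
\Big(\int\tau\,\big((\tau k)''\big)^2\,dt\Big)^{1/2}=O(n^{-3/2}),
$$
the integral being taken over that interval. The terms at $y_0$ and $\infty$ vanish, and
at $y$ we have $(\tau k)'f=O(n^{-3/2})$ by Lemma \ref{l1}. Consequently
$$
\int_y^\infty(1-t)w\,dt=\frac{\tau f'}{1+y}+O(n^{-3/2}),\qquad
\int_{y_0}^y(1+t)w\,dt=-\frac{\tau f'}{1-y}+O(n^{-3/2}).
$$
Subtracting both equations from (\ref{total}) and halving gives (\ref{C}).
\hfill$\square$

\medskip
Substitute (\ref{C}) in (\ref{master}). As $\tau w=f$, the left side of (\ref{A})
appears, and we find $2rR=2\sqrt q/(\pi\tau)-(1-\nu)w+O(n^{-1})$. In the original
variable, for all four ensembles,
\begin{equation}\label{bulk}
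R(x)=\frac{\sqrt{r^2-(x-m)^2}}{\pi\sigma(x)}-\frac{1-\nu}2\sqrt r\,\psi_n(x)
+O\Big(\frac1{nr}\Big).
\end{equation}

\subsection{The four ensembles in the bulk}
It remains only to rewrite (\ref{bulk}) in the scalings of \cite{FFG06}. Define
\begin{align*}
g^{(H)}(X)&=\sin\Big(2NX\sqrt{1-X^2}-(2N+\tfrac12)\,{\rm Arccos}\,X+\tfrac{3\pi}4\Big),\\
g^{(L)}(X)&=\sin\Big(4N\sqrt{X(1-X)}-(4N+\alpha+1)\,{\rm Arccos}\sqrt X+\tfrac{3\pi}4\Big).
\end{align*}
These are the functions $g^{(H)}_{0,2N}$ and $g^{(L)}_{0,2N}$ of \cite{FFG06}.

\begin{prop}\label{pB}
Uniformly for $X$ in compact subsets of $(-1,1)$,
\begin{align}
\frac1N\rho(X;{\rm OE}_N(e^{-Nx^2}))&=\rho_{\rm W}(X)-\frac1{2\pi N\sqrt{1-X^2}}
+O(N^{-2}),\label{bGOE}\\
\frac1N\rho(X;{\rm SE}_N(e^{-4Nx^2}))&=\rho_{\rm W}(X)
-\frac{g^{(H)}(X)}{\sqrt{2\pi N}\,(1-X^2)^{1/4}}\nonumber\\
&\qquad+\frac1{4\pi N\sqrt{1-X^2}}+O(N^{-3/2}).\label{bGSE}
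\end{align}
Uniformly for $X$ in compact subsets of $(0,1)$,
\begin{align}
\frac1N\rho(X;{\rm OE}_N(x^{(\alpha-1)/2}e^{-2Nx}))&=\rho_{\rm MP}(X)
+\frac{\alpha-1}{2\pi N\sqrt{X(1-X)}}+O(N^{-2}),\label{bLOE}\\
\frac1N\rho(X;{\rm SE}_N(x^{\alpha+1}e^{-8Nx}))&=\rho_{\rm MP}(X)
-\frac{g^{(L)}(X)}{2\sqrt{\pi N}\,X^{3/4}(1-X)^{1/4}}\nonumber\\
&\qquad+\frac{\alpha+1}{4\pi N\sqrt{X(1-X)}}+O(N^{-3/2}).\label{bLSE}
\end{align}
\end{prop}

\noindent
Proof. \quad The left sides are, in order,
$$
\sqrt{2/N}\,R(\sqrt{2N}X),\qquad N^{-1/2}R(2\sqrt NX),\qquad 4R(4NX),\qquad 4R(8NX).
$$
In each case the remainder in (\ref{bulk}) contributes $O(N^{-2})$. Up to the same
error, the first term of (\ref{bulk}) contributes $2/\pi$ times the square root of
$$
1-X^2-\frac1{2N},\qquad 1-X^2+\frac1{4N},\qquad
\frac1X-1+\frac{\alpha-1}{2NX},\qquad \frac1X-1+\frac{\alpha+1}{4NX}
$$
respectively. Expanding the square roots gives all the non-oscillatory terms.

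The second term of (\ref{bulk}) is present only for the GSE and LSE. Up to a factor
$1+O(N^{-1})$ it contributes $-(4N)^{-1/4}\phi_{2N}(2\sqrt NX)$ and
$-X^{-1/2}\phi_{2N}(8NX)$, to which we apply (\ref{PRb}). At fixed $x$ we have
$\partial\theta/\partial\mu=\cot\theta/(2\mu)$, so the phase $\mu(\sin2\theta-2\theta)$
has first derivative $-2\theta$ and second derivative $O(N^{-1})$ in $\mu$. For the GSE,
$\mu=N+\frac14$, and we expand about $\mu=N$, where $\cos\theta=X$. For the LSE,
$\mu=2N+\frac{\alpha+1}2$, and we expand about $\mu=2N$, where $\cos\theta=\sqrt X$.
This gives the terms in $g^{(H)}$ and $g^{(L)}$, with error $O(N^{-3/2})$.
\hfill$\square$

\section{Asymptotic expansions at the edge}
\subsection{Centring at the turning point}
It is known that the $N^{-1/3}$ correction at the edge is only an effect of the choice of
centring \cite{JM12,FT19,BL24,Bo25}. We therefore centre first at the turning point
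$m+r$. Put $\eta=(\tau(1)^2/2)^{1/3}\asymp n^{-2/3}$ and $\ell=r\eta$, so that
\begin{equation}\label{ell}
\ell=\big(1+O(n^{-1})\big)\times
\begin{cases}2^{-1/2}n^{-1/6}&\mbox{(Gaussian)},\\
2(2n)^{1/3}&\mbox{(Laguerre)}.\end{cases}
\end{equation}
The limiting densities, and their derivatives, are
\begin{align}
S_\nu(s)&=(\aip(s))^2-s(\ai(s))^2+\frac12\ai(s)\Big(\nu-\int_s^\infty\ai(t)\,dt\Big),
\label{S}\\
S_\nu'(s)&=\frac12\aip(s)\Big(\nu-\int_s^\infty\ai(t)\,dt\Big)-\frac12(\ai(s))^2.
\label{Sp}
\end{align}

\begin{lemma}\label{l3}
Uniformly for bounded $s$,
\begin{equation}\label{edge}
\ell R(m+r+\ell s)=S_\nu(s)+O(n^{-2/3}).
\end{equation}
\end{lemma}

\noindent
Proof. \quad Let $y=1+\eta s$. Then $\tau(y)=\tau(1)(1+\kappa\eta s)$, where $\kappa=0$ in
the Gaussian case and $\kappa=r/(m+r)<1$ in the Laguerre case. By (\ref{ode}), the
function $v(s)=\eta f(y)/\tau(1)$ satisfies
$$
v''=Pv,\qquad P(s)=\frac{s(1+\eta s/2)}{(1+\kappa\eta s)^2}.
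$$
For $s$ bounded below, $P-s=O(\eta s^2)$. For $s\ge4$ and $\eta\le\frac14$,
$P\ge s/(2+2\eta s)\ge1$. Since $v=(1+\kappa\eta s)\,\ell\sqrt r\,\psi_n(m+r+\ell s)$,
formulas (\ref{PRe}) and (\ref{ell}) show that $d:=v-\ai$ is $O(\eta)$ on bounded
intervals.

To control the tail we use the maximum principle: if $p>0$ and $u''\ge pu$ on
$[4,\infty)$, with $u(4)\le0$ and $u(\infty)=0$, then $u\le0$. (At a positive maximum we
would have $u''>0$.) Taking $p=P$ and $u=\pm v-Ce^{-s}$, with $C$ a large constant, gives
$v=O(e^{-s})$. Hence
$$
d''-sd=(P-s)v=O(\eta e^{-s/2}).
$$
Taking now $p=s$ and $u=\pm d-C\eta e^{-s/2}$ gives $d=O(\eta e^{-s/2})$. This bound
therefore holds uniformly for $s$ bounded below, and there also
$d'(s)=-\int_s^\infty d''\,dt=O(\eta)$.

In terms of $v$, the identity (\ref{master}) multiplied by $\eta/2$ is
$$
\ell R=v'^2-Pv^2-\frac{\kappa\eta\,vv'}{1+\kappa\eta s}
+\frac{v}{2(1+\kappa\eta s)}
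\Big(\omega-\int_s^\infty\frac{1+\eta t}{1+\kappa\eta t}\,v(t)\,dt\Big).
$$
Inserting $v=\ai+d$ and $\omega=\nu+O(n^{-2})$ gives (\ref{edge}).
\hfill$\square$

\subsection{The four ensembles at the edge}
\begin{prop}\label{pE}
Let $S_\nu$ and $S_\nu'$ be given by (\ref{S}) and (\ref{Sp}). Uniformly for bounded
$\xi$, and with a remainder $O(N^{-2/3})$ in each line,
\begin{align}
\frac1{2N^{2/3}}\,\rho\Big(1+\frac\xi{2N^{2/3}};{\rm OE}_N(e^{-Nx^2})\Big)
&\sim S_1(\xi)+\frac{S_1'(\xi)}{2N^{1/3}},\label{eGOE}\\
\frac1{(2N)^{2/3}}\,\rho\Big(1+\frac\xi{2(2N)^{2/3}};{\rm SE}_N(e^{-4Nx^2})\Big)
&\sim S_0(\xi)-\frac{S_0'(\xi)}{2(2N)^{1/3}},\label{eGSE}\\
\frac1{(2N)^{2/3}}\,\rho\Big(1+\frac\xi{(2N)^{2/3}};
{\rm OE}_N(x^{(\alpha-1)/2}e^{-2Nx})\Big)
&\sim S_1(\xi)-\frac{(\alpha-1)S_1'(\xi)}{(2N)^{1/3}},\label{eLOE}\\
\frac2{(4N)^{2/3}}\,\rho\Big(1+\frac\xi{(4N)^{2/3}};{\rm SE}_N(x^{\alpha+1}e^{-8Nx})\Big)
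&\sim S_0(\xi)-\frac{(\alpha+1)S_0'(\xi)}{(4N)^{1/3}}.\label{eLSE}
\end{align}
\end{prop}

\noindent
Proof. \quad Each left side equals $\ell_0R(x_0+\ell_0\xi)$, with the values below.
$$
\begin{array}{c|c|c|c}
 & x_0 & \ell_0 & m+r-x_0\\ \hline
{\rm GOE} & \sqrt{2N} & 2^{-1/2}N^{-1/6} & -\frac12(2N)^{-1/2}+O(N^{-3/2})\\[1mm]
{\rm GSE} & 2\sqrt N & 2^{-1/2}(2N)^{-1/6} & \frac14N^{-1/2}+O(N^{-3/2})\\[1mm]
{\rm LOE} & 4N & 2(2N)^{1/3} & 2(\alpha-1)+O(N^{-1})\\[1mm]
{\rm LSE} & 8N & 2(4N)^{1/3} & 2(\alpha+1)+O(N^{-1})
\end{array}
$$
By (\ref{ell}), $\ell_0=\ell(1+O(N^{-1}))$. So Lemma \ref{l3} applies with
$s=\xi-(m+r-x_0)/\ell_0+O(N^{-1})$. Here $s-\xi=O(N^{-1/3})$, and Taylor's theorem for
$S_\nu$ gives the result.
\hfill$\square$

\section{Consequences}
\subsection{Comparison with the original formulas}
We refer to the arXiv version of \cite{FFG06}. Formulas (\ref{bGOE}), (\ref{bLOE}) and
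(\ref{bLSE}) are its Propositions 5, 7 and 8, the last two with a sharper remainder than
the $o(N^{-1})$ stated there. Formulas (\ref{eLOE}) and (\ref{eLSE}) are its Proposition
11. The orthogonal cases were derived there for $N$ even, whereas here $N$ is arbitrary.
The other three formulas have the same remainders as in \cite{FFG06}, but each corrects
one coefficient.

Proposition 6 of \cite{FFG06} differs from (\ref{bGSE}) by an additional term
$-(-1)^Ng^{(H)}(X)/(2\pi N(1-X^2)^{1/4})$. It arises because an evaluation of
$\int_0^\infty e^{-t^2/2}H_j(t)\,dt$ that is valid for even $j$ is used with $j=2N-1$.
At $X=0$ the term equals $-1/(2\pi N)$, so it cannot be absorbed in the remainder. As an
illustration, for $N=2$ and $X=0$ the left side of (\ref{bGSE}) is
$1/\sqrt{2\pi}\approx0.399$. The right side gives $0.394$, and with the additional term
it gives $0.315$.

Propositions 9 and 10 of \cite{FFG06} have
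$$
\frac{\aip(\xi)}{2N^{1/3}}\Big(1-\int_\xi^\infty\ai(t)\,dt\Big)
\qquad\mbox{and}\qquad\frac{(\ai(\xi))^2}{2(2N)^{1/3}}
$$
in place of the corrections in (\ref{eGOE}) and (\ref{eGSE}). The cause is that the
Hermite formula in (\ref{PRe}) is quoted there with $\sqrt{2n}$ for $\sqrt{2n+1}$. This
has already been pointed out in \cite[Remark 1.7]{BL24} and \cite[\S1.3]{Bo25}.

The matching hypothesis and the interpretation of the edge delta functions in
\cite[\S6]{FFG06} are presented there as conjectural or heuristic, and we have not
addressed them.

\subsection{The bulk oscillations}
The proof also accounts for the different behaviour of the three symmetry classes. The
unitary density $K_n$ satisfies $2rK_n=E-f^2/\tau$, so by (\ref{A})
$$
2rK_n=\frac{2\sqrt q}{\pi\tau}+\frac yq\,ff'-\frac{f^2}\tau+O(n^{-1}),
$$
and its oscillations are those of the two terms quadratic in $f$. For orthogonal
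symmetry, the integral in (\ref{master}) supplies exactly the term that completes $E$ to
an adiabatic invariant, and no oscillation is left at this order. For symplectic
symmetry the same happens, but the constant $1$ in (\ref{C}) is no longer cancelled by
$\omega$. What remains is the multiple of $\psi_n$ in (\ref{bulk}).

\end{document}
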